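\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title{\textbf{The endpoint weighted Fourier estimate with vanishing
spherical trace via the Schwarz lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
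\maketitle

\begin{abstract}
Let $n\geq2$ and $\pc=2(n+1)/(n+3)$. Li, Song, Wang and Wang recently
proved that
\[
 \bigl\|\,|1-|\xi|^2|^{-1/2}\widehat f\,\bigr\|_{L^2(\R^n)}
 \leq C_n\|f\|_{L^{\pc}(\R^n)}
\]
whenever $\widehat f$ has zero trace on the unit sphere, which answered a
question of Goldberg. We give a short, self-contained proof. It applies the
Schwarz lemma to the holomorphic function that occurs in a complex
interpolation proof of the Stein--Tomas theorem. No localization,
logarithmic energy identity, Hardy--Littlewood--Sobolev inequality or
density theorem for zero-trace functions is needed.
\end{abstract}

\section{Introduction and the main statement}

Let $n\geq2$, and normalize the Fourier transform by
$\widehat f(\xi)=(2\pi)^{-n/2}\int_{\R^n}e^{-ix\cdot\xi}f(x)\dd x$.
This note concerns the case $\alpha=\frac12$ of the inequality
\begin{equation}\label{eq:general}
 \bigl\|\,|1-|\xi|^2|^{-\alpha}\widehat f\,\bigr\|_{L^2(\R^n)}
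 \leq C\|f\|_{L^p(\R^n)}.
\end{equation}
This is the smallest $\alpha$ for which the left side can be infinite for a
Schwartz function, and so the first for which $\widehat f$ must be assumed
to vanish on $\Sn$.

Inequalities of this kind have two sources. For $\alpha=1$,
\eqref{eq:general} says that the Helmholtz equation $(-\Delta-1)u=f$ is
solvable in $L^2$, and it is an $L^p$ counterpart of a theorem of Agmon
\cite{Agmon} for weighted $L^2$ data. For general $\alpha$, the part of the
norm coming from the unit ball is the $L^2$ norm of a Bochner--Riesz mean
of order $-\alpha$.

Near the sphere, the critical exponent is $p=2(n+1)/(n+1+4\alpha)$. For
$0<\alpha<\frac12$ the estimate holds at this exponent with no hypothesis
on the trace; see \cite{BMO,Problems}. For $\frac12<\alpha<\frac32$,
Goldberg \cite[Proposition~4]{Goldberg} proved it near the sphere for data
with zero trace, provided that the exponent is at least $1$. He left
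$\alpha=\frac12$ open in \cite[Remark~3]{Goldberg} and asked in
\cite[Problem~4]{Problems} whether a counterexample exists. Li, Song, Wang
and Wang \cite{LSWW} showed that none does. To state their result, put
\[
 \pc=\frac{2(n+1)}{n+3},\qquad
 X_n=\{f\in L^{\pc}(\R^n):\cR f=0\},
\]
where $\cR:L^{\pc}(\R^n)\to L^2(\Sn)$ is the Stein--Tomas restriction
operator.

\begin{theorem}[{\cite[Theorem~1.1]{LSWW}}]\label{thm:main}
For each $n\geq2$ there is a constant $C_n$ such that
\[
 \bigl\|\,|1-|\xi|^2|^{-1/2}\widehat f\,\bigr\|_{L^2(\R^n)}
 \leq C_n\|f\|_{L^{\pc}(\R^n)}
 \qquad\text{for all }f\in X_n.
\]
\end{theorem}

The proof in \cite{LSWW}, the only earlier one known to us, cuts the sphere
into graphs and writes each local integral as a Hilbert-space-valued
logarithmic energy. It renormalizes the logarithm by terms depending on
$f$, and then applies a dispersive estimate and a logarithmic
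Hardy--Littlewood--Sobolev inequality. This treats Schwartz functions, and
Stolyarov's density theorem \cite{Stolyarov} extends the bound to $X_n$.

We replace these steps by one observation. Pair the multiplier
$(\eps+i(|\xi|^2-1))^{z-1}$ with the Riesz--Thorin deformation of a
normalized function. The result is a holomorphic function $\Phi$ that is
bounded near $0$, uniformly in $\eps$. As $\eps\to0$, $\Rea\Phi(0)$ tends
to a multiple of the squared norm of the trace. For small $s>0$,
$\Rea\Phi(s)$ dominates $s$ times a weighted integral with exponent $s-1$
in place of $-1$. If the trace vanishes, the Schwarz lemma gives
$\Rea\Phi(s)=O(s)$ in the limit, and the two factors of $s$ cancel.

The tools are classical. Analytic interpolation at the exponent $\pc$ is
due to Stein \cite{SteinBeijing}. The use of complex powers of the
resolvent, and the bound for their kernels that we reprove in
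Lemma~\ref{lem:edges}, are due to Kenig, Ruiz and Sogge \cite{KRS}.
Extracting first-order information from an interpolation argument is the
idea behind the commutator theorem of Rochberg and Weiss \cite{RW}. Iwaniec
and Sbordone \cite{IS} used the Schwarz lemma in this way to show that
$T(|f|^sf)$ is $O(s)$ when $Tf=0$, for an operator $T$ bounded on a range
of Lebesgue spaces. Our contribution is to combine that device with the
resolvent powers and the positivity of their real parts.

Goldberg \cite[Section~4]{Goldberg} also uses a zero trace to remove a pole
of an analytic family. He keeps $f$ fixed, noting that the Riesz--Thorin
deformation destroys the vanishing condition. This does not obstruct our
argument, which needs the trace only at $z=0$. The derivative of the
deformation at that point is a multiple of $f\log|f|$, the counterpart of
the renormalizing terms in \cite{LSWW}.

\subsection{Organization of the paper}
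Section~\ref{sec:known} fixes notation and recalls standard facts.
Section~\ref{sec:bounds} bounds the resolvent powers on two vertical lines.
Section~\ref{sec:simple} proves an inequality for simple functions with
arbitrary trace, and Section~\ref{sec:general} deduces
Theorem~\ref{thm:main} from it.

\subsection{AI usage}
The proof and the text were produced by an AI system, Claude.

\section{Preliminaries}\label{sec:known}

From now on $p=\pc$, and $C_n$ denotes a constant depending only on $n$.
A \emph{simple function} is a finite linear combination of indicators of
sets of finite measure. The sphere carries its surface measure $\sigma$.

\begin{lemma}[Stein--Tomas \cite{Tomas,SteinBeijing}]\label{lem:ST}
The map $g\mapsto\widehat g|_{\Sn}$, defined pointwise for
$g\in L^1\cap L^p$, extends to a bounded operator
$\cR:L^p(\R^n)\to L^2(\Sn)$.
\end{lemma}

This lemma is already needed to define $X_n$. Our argument also reproves
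it; see Remark~\ref{rem:ST}.

\begin{lemma}[Van der Corput {\cite[Chapter~VIII, \S1.2]{SteinBook}}]
\label{lem:vdc}
Let $\varphi,\psi$ be smooth on $[a,b]$, with $\varphi$ real and
$\varphi''\geq1$. Then, with an absolute constant $C$,
\[
 \Bigl|\int_a^b e^{i\varphi(r)}\psi(r)\dd r\Bigr|
 \leq C\Bigl(|\psi(b)|+\int_a^b|\psi'(r)|\dd r\Bigr).
\]
\end{lemma}

We also use that for $t>0$ the operator $e^{it\Delta}$, with multiplier
$e^{-it|\xi|^2}$, acts on $L^1\cap L^2$ by convolution with
$(4\pi it)^{-n/2}e^{i|x|^2/(4t)}$.

\section{Bounds used in the endpoint argument}\label{sec:bounds}

Write $\tau=\tau(\xi)=|\xi|^2-1$. For $\eps>0$, $\Rea z\leq1$ and
$u,v\in L^2(\R^n)$, set
\[
 B_z(u,v)=\int_{\R^n}(\eps+i\tau)^{z-1}\,
 \widehat u(\xi)\,\overline{\widehat v(\xi)}\dd\xi,
\]
with the principal branch of the power. Since $|\eps+i\tau|\geq\eps$ and
$|\arg(\eps+i\tau)|<\pi/2$,
\begin{equation}\label{eq:symbol}
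 |(\eps+i\tau)^{z-1}|\leq\eps^{\Rea z-1}e^{\pi|\Ima z|/2}.
\end{equation}
Hence $z\mapsto B_z(u,v)$ is continuous for $\Rea z\leq1$ and holomorphic
for $\Rea z<1$.

\begin{lemma}[Bounds on two lines]\label{lem:edges}
For all $\eps>0$ and $u,v\in L^1\cap L^2$,
\begin{align}
 |B_z(u,v)|&\leq e^{\pi|\Ima z|/2}\|u\|_2\|v\|_2
 &&\text{if }\Rea z=1,\label{eq:right}\\
 |B_z(u,v)|&\leq C_ne^{\pi|\Ima z|/2}\|u\|_1\|v\|_1
 &&\text{if }\Rea z=-\tfrac{n-1}2.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
Plancherel's theorem and \eqref{eq:symbol} give \eqref{eq:right}. For
\eqref{eq:left}, write $w=1-z=\frac{n+1}2+i\gamma$. Euler's integral gives
\[
 (\eps+i\tau)^{-w}=\frac1{\Gamma(w)}\int_0^\infty
 t^{w-1}e^{-\eps t+it}e^{-it|\xi|^2}\dd t.
\]
Inserting this in $B_z$ and using the kernel of $e^{it\Delta}$, we find
\[
 B_z(u,v)=\frac{(4\pi i)^{-n/2}}{\Gamma(w)}
 \iint K(x-y)\,u(y)\,\overline{v(x)}\dd y\dd x,
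\]
where
\[
 K(x)=\int_0^\infty t^{-1/2+i\gamma}e^{-\eps t}
 e^{i(t+|x|^2/(4t))}\dd t.
\]
Fubini's theorem applies in both steps because $\eps>0$ and
$u,v\in L^1\cap L^2$. The substitution $t=r^2$ gives
\[
 K(x)=2\int_0^\infty e^{i\varphi(r)}e^{-\eps r^2}\dd r,\qquad
 \varphi(r)=r^2+\frac{|x|^2}{4r^2}+2\gamma\log r.
\]
For $r\geq r_0:=(1+2|\gamma|)^{1/2}$ we have
$\varphi''(r)\geq2-2|\gamma|r^{-2}\geq1$, and the amplitude
$e^{-\eps r^2}$ is decreasing with values in $(0,1]$. Estimating trivially
on $(0,r_0)$ and by Lemma~\ref{lem:vdc} beyond $r_0$, we get
$|K(x)|\leq2r_0+2C$. By Stirling's formula,
$|\Gamma(w)|^{-1}\leq C_n(1+|\gamma|)^{-n/2}e^{\pi|\gamma|/2}$, and
\eqref{eq:left} follows.
\end{proof}

\section{The estimate for simple functions}\label{sec:simple}

For a simple function $g$ and $z\in\C$, put
\[
 g_z=g\,|g|^{-2z/(n+3)},
\]
with $g_z=0$ where $g=0$. Then $g_0=g$, and
\begin{equation}\label{eq:deform}
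 |g_z|=|g|^{p/2}\quad\text{if }\Rea z=1,\qquad
 |g_z|=|g|^{p}\quad\text{if }\Rea z=-\tfrac{n-1}2.
\end{equation}

\begin{proposition}\label{prop:simple}
If $g$ is simple, $\|g\|_p\leq1$ and $0<s<\frac12$, then
\begin{equation}\label{eq:simple}
 \int_{\R^n}|\tau(\xi)|^{s-1}|\widehat{g_s}(\xi)|^2\dd\xi
 \leq C_n+\frac{\pi}{2s}\|\cR g\|_{L^2(\Sn)}^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$ and define
\[
 \Phi(z)=e^{z^2}B_z(g_z,g_{\bar z}),\qquad
 -\tfrac{n-1}2\leq\Rea z\leq1.
\]
If $g=\sum_ja_j\one_{E_j}$ with $a_j\neq0$ and the $E_j$ disjoint, then
\[
 \Phi(z)=e^{z^2}\sum_{j,k}a_j\overline{a_k}\,|a_ja_k|^{-2z/(n+3)}
 B_z(\one_{E_j},\one_{E_k}).
\]
So $\Phi$ is continuous on the strip, holomorphic inside it, and bounded by
\eqref{eq:symbol}. On the two boundary lines, Lemma~\ref{lem:edges} and
\eqref{eq:deform} give $|\Phi|\leq M$ with $M$ depending only on $n$. By
the three lines theorem, $|\Phi|\leq M$ on the whole strip. Since $n\geq2$,
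the strip contains the disc $|z|<\frac12$. The Schwarz lemma, applied to
$\Phi-\Phi(0)$ on this disc, yields
\begin{equation}\label{eq:schwarz}
 \Rea\Phi(s)\leq\Rea\Phi(0)+4Ms.
\end{equation}

As $|\arg(\eps+i\tau)|<\pi/2$, we have
\[
 \Rea(\eps+i\tau)^{s-1}
 \geq|\eps+i\tau|^{s-1}\cos\frac{(1-s)\pi}2
 =|\eps+i\tau|^{s-1}\sin\frac{\pi s}2
 \geq s\,|\eps+i\tau|^{s-1}.
\]
Together with $e^{s^2}\geq1$, this turns \eqref{eq:schwarz} into
\begin{equation}\label{eq:eps}
 s\int_{\R^n}|\eps+i\tau|^{s-1}|\widehat{g_s}|^2\dd\xi
 \leq\int_{\R^n}\frac{\eps}{\eps^2+\tau^2}|\widehat g|^2\dd\xi+4Ms.
\end{equation}
In polar coordinates, the integral on the right is the Poisson integral
\[
 \int_{-1}^\infty\frac{\eps\,G(t)}{\eps^2+t^2}\dd t,\qquad
 G(t)=\frac{(1+t)^{(n-2)/2}}2
 \int_{\Sn}\bigl|\widehat g(\sqrt{1+t}\,\omega)\bigr|^2\dd\sigma(\omega).
\]
The function $G$ is integrable because $g\in L^2$, and continuous because
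$g\in L^1$. Hence this integral tends to
$\pi G(0)=\frac\pi2\|\cR g\|_{L^2(\Sn)}^2$ as $\eps\downarrow0$. Monotone
convergence on the left of \eqref{eq:eps} and division by $s$ give
\eqref{eq:simple}.
\end{proof}

\begin{remark}\label{rem:ST}
Letting $\eps\downarrow0$ in $\Rea\Phi(0)\leq M$ gives
$\frac\pi2\|\cR g\|_{L^2(\Sn)}^2\leq M$, which by approximation is
Lemma~\ref{lem:ST}. Thus the bound on $\Phi(0)$ is the restriction theorem,
while the bound on its difference quotients gives Theorem~\ref{thm:main}.
For $n=1$ the origin lies on the edge of the strip and the Schwarz lemma is
unavailable. The theorem is indeed false in that case
\cite[Remark~3]{Goldberg}.
\end{remark}

\section{General zero-trace data}\label{sec:general}

Proposition~\ref{prop:simple} allows a nonzero trace, so ordinary
approximation by simple functions is enough to finish.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
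Let $f\in X_n$ with $\|f\|_p=1$. Choose simple functions $g^{(k)}$ with
$|g^{(k)}|\leq|f|$ and $g^{(k)}\to f$ pointwise. Then $g^{(k)}\to f$ in
$L^p$, so $\cR g^{(k)}\to\cR f=0$ in $L^2(\Sn)$ and
\[
 s_k:=\frac1k+\|\cR g^{(k)}\|_{L^2(\Sn)}^2\longrightarrow0.
\]
Discard the finitely many $k$ with $s_k\geq\frac12$, and set
$h_k=(g^{(k)})_{s_k}$. By Proposition~\ref{prop:simple},
\begin{equation}\label{eq:uniform}
 \int_{\R^n}|\tau|^{s_k-1}|\widehat{h_k}|^2\dd\xi\leq C_n+\frac\pi2.
\end{equation}

We have $h_k\to f$ pointwise, and $|h_k|\leq|f|^{1-2s_k/(n+3)}$ with an
exponent between $p/2$ and $1$. Thus $|h_k|\leq|f|^p$ on $E=\{|f|>1\}$, and
$|h_k|\leq|f|^{p/2}$ off $E$. By dominated convergence,
\[
 h_k\one_E\to f\one_E\quad\text{in }L^1,\qquad
 h_k\one_{E^c}\to f\one_{E^c}\quad\text{in }L^2.
\]
The Fourier transforms of these two parts converge uniformly and in $L^2$,
respectively. Along a subsequence, therefore, $\widehat{h_k}\to\widehat f$
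almost everywhere. Since $|\tau|^{s_k-1}\to|\tau|^{-1}$ off the sphere,
Fatou's lemma and \eqref{eq:uniform} give
\[
 \int_{\R^n}\frac{|\widehat f(\xi)|^2}{|1-|\xi|^2|}\dd\xi
 \leq C_n+\frac\pi2.
\]
The theorem follows by homogeneity.
\end{proof}

\end{document}
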